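\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\up}{\Upsilon}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Hodge-to-de Rham degeneration for Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic function with compact critical locus on a non-compact Calabi-Yau manifold. We give a short proof of the theorem of Li and Wen on the dGBV algebra of $f$-twisted polyvector fields, its Hodge-to-de Rham degeneration and its higher residue pairing. For any complete K\"ahler metric, one orthogonal projection represents a twisted Dolbeault class by a harmonic form $h$, and $e^{u\bar f}h$ is then a cocycle of the formal twisted de Rham complex. No spectral theory, Green's operator or comparison of Sobolev norms is needed. In an appendix the same method gives an elementary proof of Mochizuki's degeneration theorem for K\"ahler metrics that need not be complete.
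\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

K.~Saito's primitive forms \cite{Sai1} attach a Frobenius manifold to an isolated singularity, and Barannikov and Kontsevich \cite{BK} attach one to a compact Calabi-Yau manifold. Li and Wen \cite{LW} brought the two constructions together. They start from a Landau-Ginzburg model $(X,\Omega_X,f)$: a non-compact complex manifold, a holomorphic volume form, and a holomorphic function whose critical set $\Crit(f)$ is compact. The smooth polyvector fields form a dGBV algebra $(\PV(X),\dbar_f,\pa)$, and the method of \cite{BK} asks for two things.
\begin{itemize}
\item \textbf{Hodge-to-de Rham degeneration}: the spectral sequence of the $u$-adic filtration for the differential $Q_f=\dbar_f+u\pa$ degenerates at $E_1$.
\item A \textbf{trace pairing}, compatible with $\dbar_f$ and $\pa$ and non-degenerate on cohomology.
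\end{itemize}
Li and Wen obtain both on a space $\PV_{f,\infty}(X)$ that lies between the compactly supported fields $\PV_c(X)$ and $\PV(X)$. The purpose of this paper is to give a simpler proof of their main theorem. Its terms are recalled in Definition \ref{defn}.

\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{main}
Let $(X,g,\Omega_X)$ be a non-compact bounded Calabi-Yau geometry, and let $f$ be a strongly elliptic holomorphic function with compact critical set.
\begin{enumerate}
\item[(1)] $(\PV_{f,\infty}(X),\dbar_f,\pa)$ is a dGBV algebra with a trace pairing, and it satisfies Hodge-to-de Rham degeneration.
\item[(2)] The inclusions
$$(\PV_c(X),\dbar_f)\subset(\PV_{f,\infty}(X),\dbar_f)\subset(\PV(X),\dbar_f)$$
are quasi-isomorphisms, and $(\PV(X),\dbar_f,\pa)$ satisfies Hodge-to-de Rham degeneration.
\item[(3)] The trace pairing is non-degenerate on $H(\PV_{f,\infty}(X),\dbar_f)$. It induces a sesquilinear pairing on $H(\PV_{f,\infty}(X)[[u]],Q_f)$ which generalizes K.~Saito's higher residue pairing.
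\end{enumerate}
\end{theorem}

The introduction of \cite{LW} leaves the boundedness of $\Omega_X$ implicit. It is a hypothesis of the results of \cite[\S3]{LW} summarized there, and (1) is false if it is dropped (Example \ref{ex}). We prove (2) for every $\Omega_X$.

The proof has three steps. Put $\pa_f=\pa+d\bar f\wedge$ on differential forms.
\begin{enumerate}
\item[(a)] Represent a $\dbar_f$-class by a compactly supported form, and project this form in $L^2$ away from the exact ones. The result $h$ is harmonic, so $\pa_fh=0$ by the K\"ahler identities. It represents the original class by Serre duality.
\item[(b)] The series $e^{u\bar f}h$ is a $Q_f$-cocycle, because
$$Q_f(e^{u\bar f}h)=e^{u\bar f}(\dbar_fh+u\,\pa_fh)=0.$$
This proves degeneration for $\PV(X)$.
\item[(c)] Multiplication by a single polyvector field contracts $\PV(X)/\PV_{f,\infty}(X)$. Hence degeneration and duality pass to $\PV_{f,\infty}(X)$.
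\end{enumerate}

The argument of \cite{LW} builds a Hodge theory inside $\PV_{f,\infty}(X)$. It uses the discreteness of the spectrum of the twisted Laplacian, a density theorem, an inductive comparison of three families of Sobolev norms, a weak $\pa\dbar_f$-lemma, and a recursion with the Green's operator. These results are not part of Theorem \ref{main}, and we neither use nor reprove them. They can be avoided because we construct the lift in the large complex $\PV(X)[[u]]$. We never need to know that $h$ lies in $\PV_{f,\infty}(X)$, that it is unique, or that $\dbar_f$ has closed range in $L^2$. Steps (a) and (b) hold for any complete K\"ahler metric. The conditions at infinity enter only in (c), through the Leibniz rule and the Sobolev inequality.

Degeneration for a projective morphism $f$ is the theorem of Barannikov and Kontsevich. Their original argument used harmonic analysis (see \cite[\S1.3]{Mo}), and proofs by other methods were published by Sabbah \cite{Sab} and Ogus-Vologodsky \cite{OV}. Mochizuki \cite{Mo} has recently proved the degeneration for $\PV(X)$, in the language of forms, on every K\"ahler manifold with $\Crit(f)$ compact. His proof rests on mixed twistor $\mathcal D$-modules. We do not use his theorem. Instead we recover it in Appendix \ref{app} by applying (a) and (b) to $tf$ for large $t$. The proof of Theorem \ref{main} is independent of the appendix. Under tameness assumptions, $L^2$ Hodge decompositions for $\dbar_f$ are also found in \cite{KL,Fan,FW}. In \cite{FW} the decomposition is deduced, for Stein manifolds, from the finiteness of coherent cohomology.

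Our contribution is the route (a)--(c) and its asymptotic version in the appendix. The individual tools are known. The homotopy in (c) is that of Li-Li-Saito \cite{LLS}, and \cite{LW} uses it for the same comparison. The duality lemma is proved by Serre's argument \cite{Se}, which was adapted to Landau-Ginzburg models by Doryn and Lazaroiu \cite{DL}. The twisted K\"ahler identities, and the use of exponentials of $f$ and $\bar f$ to turn harmonic forms into closed ones, come from $tt^*$-geometry \cite{CV,Fan}. Projecting a compactly supported class to an $L^2$ harmonic form is familiar in Riemannian geometry \cite{An}, and the cut-off argument goes back to Gaffney \cite{Ga}. The localization in the appendix is Witten's \cite{W}.

\medskip
\noindent\textbf{Conventions}
\begin{itemize}
\item $X$ is connected, of complex dimension $n$. We omit it from the notation for spaces of sections. A subscript $c$ means compact support.
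\item $[\,\cdot,\cdot\,]$ is the graded commutator, $P^*$ is the formal adjoint of $P$, and $\|\cdot\|$ is the $L^2$-norm. The formal variable $u$ has degree $0$.
\item $A\lsm B$ means $A\le cB$ for some constant $c>0$.
\end{itemize}

\section{Harmonic forms for Landau-Ginzburg models}

In this section $(X,g)$ is any K\"ahler manifold and $f$ is a holomorphic function with $\Crit(f)$ compact. Completeness is assumed only in Theorem \ref{lift}.

\subsection{Twisted operators}

On the space $\A$ of smooth complex differential forms, let
$$\dbar_f=\dbar+df\wedge,\qquad \pa_f=\pa+d\bar f\wedge,\qquad Q_f=\dbar_f+u\pa .$$
These operators square to zero, and $[\pa_f,\dbar_f]=0$. Since $\pa\bar f=0$ and $\dbar\bar f=d\bar f$, we have
\begin{equation}\label{gauge}
Q_f(e^{u\bar f}\phi)=e^{u\bar f}(\dbar_f\phi+u\,\pa_f\phi)\quad\text{in }\A[[u]].
\end{equation}
By Stokes' theorem,
\begin{equation}\label{stokes}
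\int_XQ_f\phi\wedge\psi=-(-1)^{|\phi|}\int_X\phi\wedge Q_{-f}\psi,\qquad \phi\in\A,\ \psi\in\A_c .
\end{equation}
Setting $u=0$ gives the same formula for $\dbar_f$ and $\dbar_{-f}$.

Let $V$ be $\A$ or one of the other complexes below on which $\dbar_f$ and $\pa$ act. The $u$-adic spectral sequence of $(V[[u]],Q_f)$ has first page $H(V,\dbar_f)[[u]]$. Its differentials are $u$-linear, and they all vanish on the constant term of a $Q_f$-cocycle. So it degenerates at $E_1$ as soon as
\begin{equation}\label{D}
H(V[[u]],Q_f)\xrightarrow{\ u=0\ }H(V,\dbar_f)\quad\text{is surjective.}\tag{D}
\end{equation}
We shall prove degeneration in this form.

Let $\PV=\A^{0,\bullet}(X,\wedge^\bullet T_X)$. Locally it is the free graded commutative algebra over the smooth functions on generators $d\bar z^j$ of degree $1$ and $\theta_i=\pa/\pa z^i$ of degree $-1$. It carries the square-zero derivation
$$\dbar_f=\dbar+\iota_{df}=\sum_jd\bar z^j\frac{\pa}{\pa\bar z^j}+\sum_i\frac{\pa f}{\pa z^i}\frac{\pa}{\pa\theta_i}.$$
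It acts on $\A$, with $d\bar z^j$ acting by wedge product and $\theta_i$ by contraction. We write this action as $\alpha\vdash\phi$. It makes $(\A,\dbar_f)$ a differential graded module over $(\PV,\dbar_f)$: the identity $[\dbar_f,\alpha\vdash]=(\dbar_f\alpha)\vdash$ is immediate for functions and for the generators, and follows for their products.

\subsection{Comparison with compact supports}

On $X\setminus\Crit(f)$ consider
$$v=\frac1{|df|^2}\sum_{i,j}g^{\bar ji}\,\overline{\frac{\pa f}{\pa z^j}}\,\theta_i,\qquad e=v\sum_{k=0}^n(-\dbar v)^k .$$
We have $\iota_{df}v=1$, so $\dbar_fv=1+\dbar v$. This element is even and $\dbar_f$-closed, and it is invertible because $(\dbar v)^{n+1}=0$. Thus $e=v(\dbar_fv)^{-1}$ and $\dbar_fe=1$. Fix $\rho\in C_c^\infty(X)$ equal to $1$ near $\Crit(f)$, and put
$$r=(1-\rho)e\in\PV .$$

\begin{lemma}\label{comparison}
Let $M$ be $\A$ or $\PV$. Let $V$ be a $\dbar_f$-subcomplex with $M_c\subset V\subset M$ which is preserved by $r$. Then $V/M_c$ and $M/V$ are acyclic, so both inclusions are quasi-isomorphisms. This applies in particular to $V=M$.
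\end{lemma}
\begin{proof}
The operator $[\dbar_f,r]$ is the action of $\dbar_fr$, which equals $1$ outside the support of $\rho$. Hence $[\dbar_f,r]$ is the identity on both quotients.
\end{proof}

\subsection{Duality}

Let $\mathcal K^p$ be the sheaf of holomorphic $p$-forms. We use two classical facts (see \cite{CS,Se,De}).
\begin{itemize}
\item (Dolbeault-Grothendieck) The $\dbar$-complexes of smooth $(p,\bullet)$-forms and of $(p,\bullet)$-currents are both fine resolutions of $\mathcal K^p$.
\item (Cartan-Serre) A coherent sheaf on a compact complex space has finite dimensional cohomology. Hence so does a coherent sheaf on $X$ with compact support.
\end{itemize}

\begin{lemma}\label{duality}
$H(\A,\dbar_f)$ is finite dimensional. A $\dbar_f$-closed form $\phi\in\A$ is $\dbar_f$-exact if and only if $\int_X\phi\wedge\psi=0$ for every $\dbar_{-f}$-closed $\psi\in\A_c$.
\end{lemma}
\begin{proof}
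By the first fact, $H(\A,\dbar_f)$ is the hypercohomology of the Koszul complex $(\mathcal K^\bullet,df\wedge)$. The cohomology sheaves of this complex are coherent and vanish where $df\ne0$. The second fact and the hypercohomology spectral sequence give the finiteness.

The condition on $\phi$ is necessary by \eqref{stokes}. Conversely, suppose that $\phi$ is closed and not exact. The continuous map of Fr\'echet spaces $\dbar_f:\A\to\ker\dbar_f$ has finite dimensional cokernel, so its image is closed by the open mapping theorem. By Hahn-Banach, some continuous functional on $\A$ vanishes on $\dbar_f\A$ but not on $\phi$. This functional is a compactly supported current $S$ with $\dbar_{-f}S=0$ and $\int_X\phi\wedge S\neq0$.

The inclusion of $\A_c$ in the compactly supported currents is a quasi-isomorphism for $\dbar$, since both sides compute the groups $H^q_c(X,\mathcal K^p)$. By the finite filtration by $p$, it is also one for $\dbar_{-f}$. So $S=\psi+\dbar_{-f}S'$, where $\psi\in\A_c$ is closed and $S'$ has compact support. Then $\int_X\phi\wedge\psi=\int_X\phi\wedge S\neq0$.
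\end{proof}

\subsection{Harmonic representatives}

Put $\Delta_f=[\dbar_f,\dbar_f^*]$. We call $h\in\A$ \emph{$f$-harmonic} if $\dbar_fh=\dbar_f^*h=0$.

\begin{lemma}\label{representative}
Let $a\in\A_c$ be $\dbar_f$-closed. Its class in $H(\A,\dbar_f)$ contains an $f$-harmonic form $h$ with $\|h\|\le\|a\|$.
\end{lemma}
\begin{proof}
Let $h$ be the orthogonal projection of $a$ to the subspace $(\dbar_f\A_c)^\perp$ of $L^2$. Then $\|h\|\le\|a\|$, and $a-h=\lim\dbar_f\beta_j$ in $L^2$ for some $\beta_j\in\A_c$. In the sense of distributions, orthogonality gives $\dbar_f^*h=0$ and the limit gives $\dbar_fh=0$. The operator $\dbar_f+\dbar_f^*$ has the same symbol as $\dbar+\dbar^*$, so it is elliptic and $h$ is smooth. For a $\dbar_{-f}$-closed $\psi\in\A_c$ we have
$$\int_X(a-h)\wedge\psi=\lim_j\int_X\dbar_f\beta_j\wedge\psi=0 .$$
By Lemma \ref{duality}, $a-h\in\dbar_f\A$.
\end{proof}

\begin{lemma}\label{energy}
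If $h$ is $f$-harmonic and $\chi\in C_c^\infty(X)$ is real, then
$$\|\pa_f(\chi h)\|^2\le\langle\Delta_f(\chi h),\chi h\rangle\le2\,\big\||d\chi|\,h\big\|^2 .$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be the adjoint of the wedge product with the K\"ahler form. The usual K\"ahler identities read $[\Lambda,\dbar]=-i\pa^*$ and $[\Lambda,\pa]=i\dbar^*$. The commutator of the first one with multiplication by $\bar f$ is $[\Lambda,d\bar f\wedge]=i(df\wedge)^*$. Adding this to the second one, and then conjugating, we get
$$[\Lambda,\pa_f]=i\dbar_f^*,\qquad[\Lambda,\dbar_f]=-i\pa_f^* .$$
Applying $[\Lambda,\cdot\,]$ to $[\pa_f,\dbar_f]=0$ now gives $\Delta_f=[\pa_f,\pa_f^*]$. This proves the first inequality. The second follows from $\dbar_f(\chi h)=\dbar\chi\wedge h$ and $\dbar_f^*(\chi h)=-(\dbar\chi\wedge)^*h$.
\end{proof}

If $g$ is complete, there are \emph{cut-off functions} $\chi_j\in C_c^\infty(X)$ with $0\le\chi_j\le1$ and $\sup|d\chi_j|\to0$, such that $\chi_j=1$ on any given compact set for large $j$ \cite[Ch.~VIII, \S2]{De}.

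\begin{theorem}\label{lift}
If $g$ is complete, then \eqref{D} holds for $\A$.
\end{theorem}
\begin{proof}
By Lemmas \ref{comparison} and \ref{representative}, every class in $H(\A,\dbar_f)$ contains an $f$-harmonic form $h\in L^2$. Lemma \ref{energy} gives $\|\pa_f(\chi_jh)\|\to0$, so $\pa_fh=0$. By \eqref{gauge}, $e^{u\bar f}h$ is a $Q_f$-cocycle with constant term $h$.
\end{proof}

\section{The dGBV algebra of polyvector fields}

We now fix a holomorphic volume form $\Omega_X$, assume that $g$ is complete, and prove Theorem \ref{main}.

\subsection{BV operator and trace}

The map $\up:\PV\to\A$, $\alpha\mapsto\alpha\vdash\Omega_X$, is bijective. It commutes with $\dbar_f$ because $\dbar_f\Omega_X=0$. We transport $\pa$ and $Q_f$ to $\PV$ through $\up$. Around each point there are coordinates with $\Omega_X=dz^1\wedge\dots\wedge dz^n$, and in these
$$\pa=\sum_i\frac{\pa}{\pa z^i}\frac{\pa}{\pa\theta_i}.$$
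So $\pa$ is a second-order operator of degree $1$ and square zero, which anticommutes with the differential $\dbar_f$. This says that $(\PV,\dbar_f,\pa)$ is a dGBV algebra. The same then holds for any graded subalgebra preserved by $\dbar_f$ and $\pa$. As with $\PV_c$ and $\PV_{f,\infty}$ in \cite{LW}, such a subalgebra need not contain $1$.

Put $\Tr(\alpha)=\int_X\up(\alpha)\wedge\Omega_X$ whenever the integral converges absolutely. For $\alpha\in\PV$ and $\beta\in\PV_c$ we have
\begin{equation}\label{trace}
\Tr(\dbar_f\alpha\cdot\beta)=-(-1)^{|\alpha|}\Tr(\alpha\cdot\dbar_f\beta),\qquad
\Tr(\pa\alpha\cdot\beta)=(-1)^{|\alpha|}\Tr(\alpha\cdot\pa\beta).
\end{equation}
Indeed, by a partition of unity we may assume that $\beta$ is supported in a chart as above. There $\Tr$ integrates the coefficient of the product of all the $d\bar z^j$ and $\theta_i$. On compactly supported fields it therefore kills the images of the derivations $\dbar_f$, $\pa/\pa z^i$ and $\pa/\pa\theta_i$. The Leibniz rule, applied once for $\dbar_f$ and twice for $\pa$, gives \eqref{trace}.

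A subalgebra \emph{has a trace pairing} if $\Tr(\alpha\beta)$ converges and satisfies \eqref{trace} for all its elements $\alpha,\beta$.

\subsection{$f$-twisted polyvector fields}

Let $\nabla$ be the Levi-Civita connection, and let $\Theta_X$ be the section of $\wedge^nT_X$ with $\Theta_X\vdash\Omega_X=1$.

\begin{definition}[\cite{LW}]\label{defn}
The complete K\"ahler manifold $(X,g)$ has \emph{bounded geometry} if its injectivity radius is positive and its curvature is bounded together with each covariant derivative. If $\nabla^k\Omega_X$ and $\nabla^k\Theta_X$ are also bounded for each $k\ge0$, then $(X,g,\Omega_X)$ is a \emph{bounded Calabi-Yau geometry}. The function $f$ is \emph{strongly elliptic} if
\begin{equation}\label{T}
\epsilon|\nabla f|^k-|\nabla^kf|\to+\infty\ \text{ at infinity, for all }\epsilon>0,\ k\ge2.\tag{T}
\end{equation}
Finally,
$$\PV_{f,\infty}=\{\alpha\in\PV:\ |\nabla f|^i\,\nabla^j\alpha\in L^2\text{ for all }i,j\ge0\}.$$
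\end{definition}

Starting from $L^2$ sections and weak derivatives gives the same space, by the local Sobolev lemma. We use bounded geometry only through the uniform Sobolev inequality for tensor fields \cite[Appendix 1]{Sh}:
\begin{equation}\label{sobolev}
\sup_X|s|\lsm\sum_{j\le n+1}\|\nabla^js\| .
\end{equation}

\begin{lemma}\label{stable}
Assume that $(X,g)$ has bounded geometry and $f$ satisfies \eqref{T}. Then $\PV_{f,\infty}$ is a subalgebra of $\PV$ preserved by $\dbar_f$ and by $r$. On a bounded Calabi-Yau geometry it is also preserved by $\pa$ and has a trace pairing.
\end{lemma}
\begin{proof}
Put $w=1+|\nabla f|$. Call a smooth tensor field $s$ \emph{rapid} if $w^i\nabla^js\in L^2$ for all $i,j$. Call it \emph{tempered} if for each $j$ there is $N$ with $|\nabla^js|\lsm w^N$. Thus $\PV_{f,\infty}$ consists of the rapid polyvector fields. Both classes are preserved by $\nabla$, by conjugation, and by parallel bundle maps such as contractions and projections to a type. Since $g$ is K\"ahler, they are therefore preserved by $\dbar$ on $\PV$ and by $\pa$ on $\A$. By the Leibniz rule, the product of two tempered tensors is tempered, and the product of a tempered and a rapid tensor is rapid. The following tensors are tempered.
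\begin{itemize}
\item Every rapid tensor, by \eqref{sobolev}. So $\PV_{f,\infty}$ is a subalgebra.
\item The form $df$, since \eqref{T} gives $|\nabla^kf|\lsm w^k$. So $\dbar_f$ preserves $\PV_{f,\infty}$.
\item The field $r$. By \eqref{T}, $|df|\to\infty$ at infinity, so $|df|^{-2}$ is bounded on the support of $1-\rho$. Each $\nabla^jr$ vanishes off this support, and on it is a polynomial expression in $|df|^{-2}$ and the covariant derivatives of $\rho$, $df$ and $d\bar f$. So $r$ preserves $\PV_{f,\infty}$.
\item On a bounded Calabi-Yau geometry, $\Omega_X$ and $\Theta_X$. Up to signs depending on the type, $\up$ and $\up^{-1}$ are the contractions with these tensors. So $\up^{-1}\pa\up$ preserves $\PV_{f,\infty}$.
\end{itemize}
For bounded $\Omega_X$ and $\alpha,\beta\in\PV_{f,\infty}$, the integral $\Tr(\alpha\beta)$ converges by Cauchy-Schwarz. Apply \eqref{trace} to $\alpha$ and $\chi_j\beta$. The commutators $[\dbar_f,\chi_j]$ and $[\pa,\chi_j]$ are the product with $\dbar\chi_j$ and the contraction with the $(1,0)$-part of $d\chi_j$, so they tend to zero uniformly. Dominated convergence gives \eqref{trace} for $\alpha$ and $\beta$.
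\end{proof}

\begin{example}\label{ex}
Some condition on $\Omega_X$ is necessary. Take $X=\C$ with the flat metric, $f=z^2/2$ and $\Omega_X=\exp(e^z)\,dz$. Let $\varphi=\exp(-\sqrt{1+|z|^2})$. Then $\varphi\theta\in\PV_{f,\infty}$, and $\pa(\varphi\theta)=\pa\varphi/\pa z+e^z\varphi$. This is not in $L^2$, since its modulus tends to $1$ as $\operatorname{Re}z\to+\infty$ in the strip $|\operatorname{Im}z|\le1$.
\end{example}

\subsection{Hodge-to-de Rham degeneration}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Lemma \ref{stable}, we may take $V=\PV_{f,\infty}$ in Lemma \ref{comparison}. This gives the quasi-isomorphisms in (2). Theorem \ref{lift} gives \eqref{D} for $\PV\cong\A$. So (2) holds, with no condition on $\Omega_X$.

On a bounded Calabi-Yau geometry, Lemma \ref{stable} shows that $\PV_{f,\infty}$ is a dGBV algebra with a trace pairing. Let $C$ be $\PV_{f,\infty}/\PV_c$ or $\PV/\PV_{f,\infty}$. Since $(C,\dbar_f)$ is acyclic, so is $(C[[u]],Q_f)$: the lowest term of a cocycle has the form $u^k\dbar_fy$, we subtract $Q_f(u^ky)$, and we repeat. Hence
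\begin{equation}\label{iso}
H(\PV_c[[u]],Q_f)\cong H(\PV_{f,\infty}[[u]],Q_f)\cong H(\PV[[u]],Q_f).
\end{equation}
These isomorphisms are induced by the inclusions, so they commute with setting $u=0$. Therefore \eqref{D} passes from $\PV$ to $\PV_{f,\infty}$.
\end{proof}

\subsection{Residue and higher residue pairings}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By \eqref{trace}, the graded symmetric pairing $\Tr(\alpha\beta)$ descends to $H=H(\PV_{f,\infty},\dbar_f)$. This space is finite dimensional by (2) and Lemma \ref{duality}. Let $\alpha$ represent a non-zero class. By the same two results, there is a $\dbar_{-f}$-closed $\psi\in\A_c$ with $\int_X\up(\alpha)\wedge\psi\ne0$. The top component of the product is a perfect pairing on an exterior algebra. So there is $\beta\in\PV_c$, determined pointwise by $\psi$, with
$$\Tr(\gamma\beta)=\int_X\up(\gamma)\wedge\psi\qquad\text{for all }\gamma\in\PV .$$
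The right side vanishes for $\dbar_f$-exact $\gamma$, so \eqref{trace} forces $\dbar_f\beta=0$. Since $\Tr(\alpha\beta)\neq0$, the pairing on $H$ is non-degenerate.

On $\PV_{f,\infty}[[u]]$ define the sesquilinear pairing
$$\KK_f(\alpha,\beta)=\Tr\big(\alpha(u)\,\beta(-u)\big)\in\C[[u]] .$$
By \eqref{trace}, $\KK_f(Q_f\alpha,\beta)=-(-1)^{|\alpha|}\KK_f(\alpha,Q_f\beta)$. So $\KK_f$ descends to $H(\PV_{f,\infty}[[u]],Q_f)$, and by \eqref{iso} it can be computed on compactly supported representatives. On these it is given by the formula of Li-Li-Saito. They show in \cite{LLS} that, for a Stein domain $X\subset\C^n$ with $\Crit(f)$ finite, this formula yields K.~Saito's higher residue pairing \cite{Sai2} on the completed Brieskorn lattice, up to normalization. This is the sense in which $\KK_f$ generalizes that pairing, here as in \cite{LW}.
\end{proof}

\begin{remark}
For the application to Frobenius manifolds, \cite[\S3.5]{LW} also uses a section of \eqref{D} that respects the pairings. Such a section now exists by linear algebra. Lift a homogeneous basis of $H$ to homogeneous $Q_f$-cocycles. Subtracting lowest terms as above shows that the lifts generate $H(\PV_{f,\infty}[[u]],Q_f)$ over $\C[[u]]$. Their Gram matrix for $\KK_f$ is invertible modulo $u$, so they form a basis. Let $s:H[[u]]\to H(\PV_{f,\infty}[[u]],Q_f)$ be the resulting isomorphism, and let $\KK^{(0)}$ be the sesquilinear extension of the trace pairing on $H$. Write
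$$\KK_f(sx,sy)=\KK^{(0)}(Ax,y),\qquad A\in1+u\operatorname{End}(H)[[u]].$$
Both pairings satisfy $\KK(x,y)(u)=(-1)^{|x||y|}\KK(y,x)(-u)$, so the degree-preserving operator $A$ is self-adjoint for $\KK^{(0)}$. The binomial series then defines $\sigma=sA^{-1/2}$, and $\KK_f(\sigma x,\sigma y)=\KK^{(0)}(x,y)$. Smooth formality and the Frobenius structure are deduced from these data in \cite[\S\S3.4--3.5]{LW} by the general results of \cite{Te,BK}.
\end{remark}

\appendix

\section{A note on incomplete K\"ahler metrics}\label{app}

Without completeness, the form $h$ of Lemma \ref{representative} need not be $\pa_f$-closed. It becomes nearly so when $f$ is replaced by $tf$ with $t$ large, and this is enough. We obtain the Dolbeault form of \cite[Theorem 1.6]{Mo}.

\begin{theorem}[Mochizuki]\label{mochizuki}
Let $X$ be any K\"ahler manifold and $f$ a holomorphic function with $\Crit(f)$ compact. Then \eqref{D} holds for $\A$.
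\end{theorem}

We write $O(t^{-\infty})$ for a quantity which is $O(t^{-N})$ for every $N$ as $t\to+\infty$.

\begin{lemma}\label{decay}
For $t\ge1$ let $h_t$ be $tf$-harmonic, with $\|h_t\|\lsm t^n$. Then $\|\pa_{tf}h_t\|_{L^2(K)}=O(t^{-\infty})$ for every compact $K\subset X$.
\end{lemma}
\begin{proof}
Expand $\Delta_{tf}=\Delta_0+t(L+L^*)+t^2|df|^2$, where $L=[\dbar,(df\wedge)^*]$. The operator $L$ has order zero, because the wedge product with a $(0,1)$-form anticommutes with $(df\wedge)^*$. Fix a real $\chi\in C_c^\infty(X\setminus\Crit(f))$. Since $\Delta_0\ge0$, Lemma \ref{energy} gives, for large $t$,
$$t^2\|\chi h_t\|^2\lsm\langle\Delta_{tf}(\chi h_t),\chi h_t\rangle\le2\,\big\||d\chi|\,h_t\big\|^2 .$$
So the norm of $h_t$ on a compact subset of $X\setminus\Crit(f)$ is at most a constant times $t^{-1}$ times its norm on a larger such subset. By iteration it is $O(t^{-\infty})$. Now apply Lemma \ref{energy} with a function $\chi$ equal to $1$ near $K\cup\Crit(f)$. The support of $d\chi$ is a compact subset of $X\setminus\Crit(f)$, and the lemma follows.
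\end{proof}

\begin{proof}[Proof of Theorem \ref{mochizuki}]
To simplify signs we prove the statement for $-f$. By Lemma \ref{comparison}, it suffices to extend a homogeneous $\dbar_{-f}$-closed $b_0\in\A_c$ to a $Q_{-f}$-cocycle. Suppose that $m\geq1$ and that we have found a homogeneous $b(u)=\sum_{k<m}u^kb_k\in\A_c[u]$ with
$$Q_{-f}b=u^m\gamma,\qquad\gamma=\pa b_{m-1}.$$
Then $\dbar_{-f}\gamma=0$. The next term is a solution $b_m\in\A_c$ of $\dbar_{-f}b_m=-\gamma$. By Lemmas \ref{comparison} and \ref{duality}, it exists if $I=\int_Xa\wedge\gamma$ vanishes for every homogeneous $\dbar_f$-closed $a\in\A_c$.

Let $t^W$ denote multiplication by $t^p$ on $(p,q)$-forms. Then $t^W\dbar_{\pm f}=\dbar_{\pm tf}\,t^W$ and $t^W\pa=t\,\pa\,t^W$. So $b^t(u)=t^Wb(u/t)$ satisfies $Q_{-tf}b^t=(u/t)^m\,t^W\gamma$. By Lemma \ref{representative}, the class of $t^Wa$ contains a $tf$-harmonic form $h_t$ of the same degree, with $\|h_t\|\le t^n\|a\|$ for $t\geq 1$. As $t^W\gamma$ is $\dbar_{-tf}$-closed with compact support,
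$$\int_Xh_t\wedge t^W\gamma=\int_Xt^Wa\wedge t^W\gamma=t^nI .$$
By \eqref{stokes} and \eqref{gauge},
$$\int_Xe^{ut\bar f}h_t\wedge Q_{-tf}b^t=\pm\,u\int_Xe^{ut\bar f}\,\pa_{tf}h_t\wedge b^t .$$
Compare the coefficients of $u^m$. On the left we find $t^{n-m}I$. On the right we find a finite sum of powers of $t$ times integrals of $\pa_{tf}h_t$ against fixed compactly supported forms. This sum is $O(t^{-\infty})$ by Lemma \ref{decay}. Hence $I=0$.
\end{proof}

\end{document}
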